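\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}

\title{Self-mirror log Calabi--Yau varieties in every dimension\\ and a transposition rule for mirrors}
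\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ducat showed that the 3-dimensional Lyness map gives rise to a self-mirror log Calabi--Yau 3-fold, a companion to the affine del Pezzo surface of degree 5. We attach a self-mirror log Calabi--Yau $d$-fold to every graph on $d$ vertices; those two varieties come from the paths on three and two vertices. This is a special case of a closed formula for the mirror, defined by counting rational curves, of affine complete intersections of the form $\prod_{a\in I_i}x_a=F_i(x)$. The mirror is obtained by transposing the matrix of exponents. The varieties may be singular and are not assumed to contain a torus. For their universal families, taking the mirror twice returns the original variety.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Lyness 3-fold}

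The Lyness map $\sigma_d$ is the birational shift map of the recurrence
\[ x_ix_{i+d}=1+x_{i+1}+\dots+x_{i+d-1}. \]
For $d=2$ it is an automorphism of the affine del Pezzo surface of degree 5, which is its own mirror. For $d=3$, Ducat \cite{D} found a family $U_{\lambda,\mu}$ of affine Fano 3-folds of type $V_{12}$, with $\sigma_3$ acting on the two-nodal member $U_{1,1}$. He showed that they are self-mirror by exhibiting a finite consistent scattering diagram whose theta functions recover the coordinate ring.

\paragraph{Higher dimensions.} Doubt is expressed in \cite{D} that the construction extends to $d\geq4$. As far as the map $\sigma_d$ is concerned this doubt is justified, as we prove in Proposition~\ref{prop!lyness}. The self-mirror property, however, has another source, which is present in all dimensions.

\subsection{Two mirror theorems}

Throughout, the \emph{mirror} of $U$ is the spectrum of the algebra whose trace form counts rational curves in $U$ (Definition~\ref{defn!mirror}). For smooth $U$ containing a torus, it is the Keel--Yu mirror \cite{KY} with all curve classes set to 1.

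\subsubsection{Graphs}

Let $\Gamma=(g_{ij})$ be a $d\times d$ matrix of nonnegative integers with zero diagonal, and put
\[ V_\Gamma=\Big\{x_ix_i'=\prod_j(1+x_j)^{g_{ij}},\ \ i=1,\dots,d\Big\}\subset\Aa^{2d}. \]
(Equations of this shape are familiar from $Y$-systems \cite{FZ}.) We deform $V_\Gamma$ to
\[ U_F=\{x_ix_i'=F_i(x_1,\dots,x_d),\ \ i=1,\dots,d\}, \]
where $F_i$ is any polynomial whose Newton polytope is the box $\prod_j[0,g_{ij}]$. For general $F$ the variety $U_F$ is smooth, by generic smoothness in the constant terms.

\begin{thm}\label{thm!graph}
Every $U_F$ is a log Calabi--Yau $d$-fold with maximal boundary, and its mirror is $V_{\Gamma^T}$. In particular $V_\Gamma$ and $V_{\Gamma^T}$ are mirror to each other. If $\Gamma$ is the adjacency matrix of a graph then $V_\Gamma$ is isomorphic to its own mirror.
\end{thm}

The path on two vertices gives the del Pezzo surface. The path on three vertices gives the family $U_{\lambda,\mu}$, with $V_\Gamma=U_{1,1}$. Oriented cycles give \emph{smooth} self-mirror varieties in every dimension $d\geq2$ (see \S\ref{sect!examples}).

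\subsubsection{Transposition}

Let $I=I_1\sqcup\dots\sqcup I_r$ and $J=J_1\sqcup\dots\sqcup J_r$ be finite sets divided into nonempty blocks. Let $M=(m_{ba})$ be a $J\times I$ matrix of nonnegative integers. Consider the family
\[ \sU_M=\Big\{\prod_{a\in I_i}x_a=\sum_{b\in J_i}z_b\prod_{a\in I}x_a^{m_{ba}},\ \ i=1,\dots,r\Big\}\subset\Aa^I\times(\CC^\times)^J \]
over the torus of coefficients $z_b$. The transpose $M^T$ defines $\sU_{M^T}\subset\Aa^J\times(\CC^\times)^I$, with variables $u_b$ and coefficients $z_a$.

\begin{defn}
We call $M$ \emph{admissible} if there are positive integers $w_a$ and $w'_b$ such that, for every $i$,
\begin{align}
\sum_{a\in I}m_{ba}w_a&<\sum_{a\in I_i}w_a\qquad\text{for all }b\in J_i,\tag{A1}\label{A1}\\
\sum_{b\in J}m_{ba}w'_b&<\sum_{b\in J_i}w'_b\qquad\text{for all }a\in I_i.\tag{A2}\label{A2}
\end{align}
\end{defn}

Condition \eqref{A1} makes the left-hand side of each equation its leading term. Condition \eqref{A2} does the same for $M^T$. It holds automatically if each right-hand side has a constant term.

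\begin{thm}\label{thm!main}
Let $M$ be admissible.
\begin{enumerate}
\item The varieties $\sU_M$ and $\sU_{M^T}$ are log Calabi--Yau with maximal boundary, and each is the mirror of the other.
\item Suppose that the rows of $M$ in each block $J_i$ are distinct, and let $U$ be a general fibre of $\sU_M$. If every $I_i$ contains a zero column then $U$ may be any fibre. Then $U$ is log Calabi--Yau with maximal boundary, and its mirror is the affine quotient $\sU_{M^T}/\!\!/(\CC^\times)^J$. Here the torus scales the $u_b$, and acts on the $z_a$ so as to preserve the equations.
\end{enumerate}
\end{thm}

\subsection{Summary}

\subsubsection{Earlier work}

The mirror algebra was conjectured by Gross, Hacking \& Keel \cite{GHK}. It has been constructed in \cite{KY,KWY,GS}; see \cite{J} for a comparison. Keel, White \& Yu conjecture that $U$ reappears as a fibre of its second mirror family \cite{KWY}, and this is open in general. Theorem~\ref{thm!main}(1) gives such an involution for all the varieties $\sU_M$.

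Explicit mirrors are known for cluster varieties \cite{KY,AB}, for the cubic surface \cite{GHKS} and for certain blowups of $\PP^3$ \cite{Ar}. The case $r=1$, $M=0$ is, up to a torus factor, the local mirror symmetry of \cite{AS,Ga}.

The closest work is that of Fei \cite{F}, on smooth varieties containing a torus that come from Laurent phenomenon algebras. He computes traces from polynomial congruences, obtains a finite procedure for presenting the mirror, proves a reciprocity theorem, and gives a criterion for the second mirror to return the original algebra. What we add is a closed formula for the mirror and the resulting involution, with no torus and no smoothness assumed.

Several of the ideas are borrowed. Transposition goes back to Berglund \& H\"ubsch \cite{BH}, and the shape of our answer is familiar from \cite{HV,Cl}. Multinomial coefficients such as ours are the period coefficients of \cite{BvS}. We treat loops with bounded poles as elements of an algebra, in the spirit of Coulomb branches \cite{BFN} and of Budur's loop mirrors \cite{Bu}. Our proofs do not use these works.

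\subsubsection{What is not proved}

We do not prove the double mirror conjecture for arbitrary log Calabi--Yau varieties, nor the symmetry of the pairing between theta functions and valuations. We do not keep track of curve classes. We do not know whether the 5-fold that Daisey \& Ducat \cite{DD} obtain from the Cayley plane can be written in our form.

\subsubsection{Contents}

In \S\ref{sect!mirror} we define the curve counts and prove two lemmas about generic curves. In \S\ref{sect!ci} we tropicalise our varieties and describe the candidate mirror algebra. In \S\ref{sect!count} we count curves with \emph{bounded} poles by B\'ezout's theorem, and show that these counts differ from the true ones by a unitriangular change of basis. In \S\ref{sect!examples} we return to graphs and to the Lyness map.

\section{Mirror symmetry and log Calabi--Yau varieties}\label{sect!mirror}

\subsection{The mirror algebra}

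Let $U$ be a normal Gorenstein affine $d$-fold over $\CC$, and let $\Omega$ be a generator of $\omega_U$. A \emph{model} of $U$ is a smooth projective variety $Y$ with a simple normal crossings divisor $D$ and a proper birational morphism $Y\setminus D\to U$ that is an isomorphism over the smooth locus.

\begin{defn}
We say that $U$ is \emph{log Calabi--Yau} if $\Omega^m$ spans $H^0(Y,m(K_Y+D))$ for all $m\geq1$. It has \emph{maximal boundary} if, on some model, $d$ polar components of $\Omega$ meet in a point. The set $N_U(\ZZ)$ of \emph{integral tropical points} consists of $0$ and the valuations $e\cdot\ord_E$, where $e\in\ZZ_{>0}$ and $E$ is a divisor over $U$ or at infinity along which $\Omega$ has a pole.
\end{defn}

Every such $E$ appears on a model obtained by blowing up strata of $D$.

Choose distinct points $t_1,\dots,t_n\in\CC$ and a countable algebraically closed field $\kk\subset\CC$ over which they, $U$, $\Omega$ and $Y$ are defined. Choose a point $o\in U(\CC)$ that is generic over $\kk$.

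For $q_1,\dots,q_n\in N_U(\ZZ)$, let $H(q_1,\dots,q_n)$ be the scheme of maps $f\colon\PP^1\setminus\{t_1,\dots,t_n\}\to U$ with $f(\infty)=o$ and \emph{contact order} $q_j$ at $t_j$. For $q_j=0$ this means that $f$ extends over $t_j$ as a map to $U$. For $q_j=e\cdot\ord_E$ it means that near $t_j$ the map extends to a model containing $E$, meets no other component of $D$, and pulls $E$ back to $e\,t_j$. Put
\[ N(q_1,\dots,q_n)=\length H(q_1,\dots,q_n). \]
For smooth $U$ and general $t_j$, this is the count of \cite[Definition 1.1]{KY} summed over curve classes. For our varieties we will see that it is finite and independent of the choices.

\begin{defn}\label{defn!mirror}
A \emph{mirror algebra} for $U$ is a commutative $\CC$-algebra $A$ with a basis $\{\vartheta_q:q\in N_U(\ZZ)\}$, where $\vartheta_0=1$, satisfying the following. If $\Tr$ denotes the coefficient of $\vartheta_0$, then the form $\Tr(gh)$ is nondegenerate and
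\[ \Tr(\vartheta_{q_1}\cdots\vartheta_{q_n})=N(q_1,\dots,q_n)\qquad\text{for all }n\geq1. \]
We call $\Spec A$ the \emph{mirror} of $U$.
\end{defn}

Suppose that $A$ exists. By nondegeneracy, any multiplication on the same vector space with the same traces for $n=2,3$ coincides with that of $A$. Thus $A$ is unique. If $U$ is smooth and contains a torus, then the Keel--Yu algebra with curve classes set to 1 has these traces \cite[Theorem 1.2]{KY}, so it equals $A$.

\subsection{Generic arcs}

An \emph{arc} is a map $\gamma\colon\Spec\CC(\!(t)\!)\to U$ such that $\gamma^*$ is injective on $\kk[U]$. It extends to a map $\Spec\CC[\![t]\!]\to Y$, and the image of the closed point is its \emph{centre}. We call $\gamma$ \emph{generic of type} $q=e\cdot\ord_E\in N_U(\ZZ)$ if its centre is a $\kk$-generic point of $E$ and it meets $E$ to order $e$. It is generic of type $0$ if its centre is a $\kk$-generic point of $U$.

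Suppose that $\kk(U)$ is embedded in a field $K$, and that $\partial_1,\dots,\partial_d$ are $\kk$-derivations of $K$. Writing $\Omega=g\,d\xi_1\wedge\dots\wedge d\xi_d$, we put $\Omega(\partial_1,\dots,\partial_d)=g\det(\partial_i\xi_l)\in K$. We will use the following observation.
\begin{quote}
$(\dagger)$ Let $\mathcal O\subset K$ be a discrete valuation ring that contains $\kk$ and is preserved by the $\partial_i$. Suppose that either $\kk[U]\subset\mathcal O$, or the $\partial_i$ preserve the maximal ideal. Then the $\partial_i$ define sections of the pullback of $T_Y(-\log D)$ to $\Spec\mathcal O$, and $\Omega(\partial_1,\dots,\partial_d)\in\mathcal O$.
\end{quote}
Indeed $\Spec\mathcal O$ maps to $Y$, in the first case to $Y\setminus D$, and $\Omega$ is a section of $K_Y+D$.

The first lemma is a form of the deformation theory in \cite[\S3]{KY}.

\begin{lem}\label{lem!free}
Let $f\colon\PP^1\setminus\{t_1,\dots,t_n\}\to U$ be a map with $f(\infty)=o$, and let $\tilde f\colon\PP^1\to Y$ be its lift.
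\begin{enumerate}
\item The bundle $\tilde f^*T_Y(-\log D)$ is trivial, and $\Omega$ generates $K_Y+D$ along $\tilde f$.
\item The germ of $f$ at each $t_j$ is a generic arc.
\item If $n=1$ then $f$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
Since $o$ is generic, there are $\kk$-derivations $\delta_1,\dots,\delta_d$ of $\CC$ with $\Omega(\delta_1,\dots,\delta_d)\neq0$ at $o$. Extend them to $\CC(t)$ by $\delta_it=0$. They preserve every local ring of $\PP^1$, and they preserve the maximal ideals at the $t_j$ because $t_j\in\kk$. By $(\dagger)$ they give global sections of $\tilde f^*T_Y(-\log D)$, and $\Omega(\delta_1,\dots,\delta_d)$ is regular on $\PP^1$. It is therefore a nonzero constant, which proves (1).

At $t_j$ the $\delta_i$ span the log tangent space. Hence local coordinates along the stratum through $\tilde f(t_j)$ take values that are algebraically independent over $\kk$. This holds on every model. After blowing up strata we may assume that $\tilde f(t_j)$ lies on at most one component of $D$, and by (1) the form $\Omega$ has a pole along that component. This proves (2).

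If $n=1$ then $(t-t_1)\partial_t$ gives a section of the trivial bundle in (1) that vanishes at $\infty$. This section is zero, so $f$ is constant.
\end{proof}

\begin{rmk}\label{rmk!terminal}
Suppose that $U$ has terminal singularities. On a suitable model $\Omega$ vanishes everywhere over the singular locus, so by (1) the curves avoid that locus. The tangent space to $H$ is then $H^0(\mathcal O_{\PP^1}(-1)^d)=0$, and $N$ is simply the number of curves. This applies to $U_{1,1}$.
\end{rmk}

The second lemma says that the contact order of a generic arc cannot jump in a family. Its proof is Moser's trick.

\begin{lem}\label{lem!moser}
Let $R=\CC[\![\tau,t]\!]$, and let $\psi\colon\Spec R[t^{-1}]\to U$ restrict to an arc $\gamma$ at $\tau=0$. Let $\xi\in\kk(U)^\times$. Suppose that either
\begin{enumerate}
\item[(a)] $\gamma$ is generic, or
\item[(b)] $\gamma$ is the germ of a map $f$ as in Lemma~\ref{lem!free} at a point other than the $t_j$, the map $\psi$ extends to $\Spec R\to U$, and $\gamma^*\xi$ is a unit of $\CC[\![t]\!]$.
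\end{enumerate}
Then $\psi^*\xi/\gamma^*\xi$ is a unit of $R$.
\end{lem}

\begin{proof}
There are $\kk$-derivations $\partial_1,\dots,\partial_d$ of $\CC[\![t]\!]$ such that $\Omega(\partial_1,\dots,\partial_d)$ is a unit along $\gamma$. In case (b) take the $\delta_i$ of the previous proof. In case (a) take derivations of $\CC$ that span the tangent space of the stratum at the centre, acting on coefficients, together with $t\partial_t$ if the type is nonzero. In case (a) they all preserve $(t)$.

Extend the $\partial_i$ to $R$ coefficientwise in $\tau$. Apply $(\dagger)$ at each height one prime of $R$. It shows that $\Omega$, evaluated through $\psi$ on any $d$ of $\partial_\tau,\partial_1,\dots,\partial_d$, lies in $R$. Its value on $\partial_1,\dots,\partial_d$ is a unit, as we see by reducing modulo $\tau$. By Cramer's rule there are $a_i\in R$ such that $\partial=\partial_\tau+\sum a_i\partial_i$ kills $\psi^*\kk[U]$.

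As $\partial\tau=1$, the ring homomorphism
\[ h\mapsto\sum_{m\geq0}\frac{(-\tau)^m}{m!}\,\partial^mh \]
kills $\tau$. So it induces a homomorphism $\rho\colon\CC[\![t]\!]\to R$ with $\rho(h)\equiv h\bmod\tau$. In case (a) we have $\partial t\in tR$, so $\rho(t)\in tR^\times$ and the homomorphism extends to $R[t^{-1}]$. It fixes every element killed by $\partial$, and hence $\psi^*=\rho\circ\gamma^*$ on $\kk[U]$. Now write $\gamma^*\xi$ as a power of $t$ times a unit.
\end{proof}

\section{The varieties and their candidate mirrors}\label{sect!ci}

To treat both parts of Theorem~\ref{thm!main} at once, we allow a further set $I_0$ of invertible variables, and put $\bar I=I\sqcup I_0$. Fix an admissible $M$. Let $U\subset\Aa^I\times(\CC^\times)^{I_0}$ be defined by
\[ G_i=\prod_{a\in I_i}x_a-F_i=0,\qquad F_i=\sum_{b\in J_i}c_bx^{m_b},\qquad i=1,\dots,r. \]
Here $c_b\in\CC^\times$, the $I$-part of $m_b\in\ZZ^{\bar I}$ is the $b$th row of $M$, and the $m_b$ for $b\in J_i$ are distinct. We assume one of the following.
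\begin{itemize}
\item[(G)] The $c_b$ are general.
\item[(F)] Each $I_i$ contains an index $a_i$ such that $x_{a_i}$ occurs in none of $F_1,\dots,F_r$.
\end{itemize}
The family $\sU_M$ is the case $I_0=J$ of (G), because rescaling the $z_b$ changes the $c_b$ at will.

By \eqref{A1} the $G_i$ have pairwise coprime leading terms. So $U$ is a complete intersection of dimension $d=|\bar I|-r$. Its coordinate ring has a basis of \emph{standard monomials}, namely those not divisible by any $\prod_{a\in I_i}x_a$. The form
\[ \Omega=\operatorname{Res}\frac{\bigwedge_{a\in I}dx_a\wedge\bigwedge_{a\in I_0}\dlog x_a}{G_1\cdots G_r} \]
generates the dualising sheaf.

For $p\in\ZZ^{\bar I}$ write $|p|_i=\sum_{a\in I_i}p_a$. For $b\in J_i$ put $\alpha_b=m_b-\sum_{a\in I_i}e_a$. Define
\begin{align*}
\sC&=\{p\in\ZZ^{\bar I}:\langle\alpha_b,p\rangle\geq0\text{ for all }b\in J\},\\
\sB&=\{p\in\ZZ^{\bar I}:\min_{b\in J_i}\langle\alpha_b,p\rangle=0\text{ for all }i\}\subset\sC.
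\end{align*}
The linear function $\ell(p)=\sum_bw'_b\langle\alpha_b,p\rangle$ is nonnegative on $\sC$. By \eqref{A2} we have $\ell(e_a)<0$ for $a\in I$. Write $q\succeq p$ if $q_a\geq p_a$ for $a\in I$ and $q_a=p_a$ for $a\in I_0$. It follows that
\begin{equation}\label{eq!finite}
\{q\in\sC:q\succeq p\}\text{ is finite for every }p,\text{ and equals }\{0\}\text{ for }p=0.
\end{equation}

\subsection{The tropicalisation of $U$}

\begin{lem}\label{lem!select}
Let $K\subset\{1,\dots,r\}$ be nonempty.
\begin{enumerate}
\item Choose $b_i\in J_i$ for $i\in K$. Then some $a\in\bigcup_{j\in K}I_j$ has $m_{b_ia}=0$ for all $i\in K$. Moreover the $\alpha_{b_i}$ are part of a basis of $\ZZ^{\bar I}$.
\item Choose $a_j\in I_j$ for $j\in K$. Then some $b\in\bigcup_{i\in K}J_i$ has $m_{ba_j}=0$ for all $j\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
If no such $a$ existed then $\sum_{i\in K}\sum_am_{b_ia}w_a\geq\sum_{j\in K}|w|_j$, contradicting \eqref{A1}. If $a\in I_j$ is such an index, then the $a$th coordinate of $\alpha_{b_i}$ is $-\delta_{ij}$. Removing $j$ from $K$ and repeating, we find a triangular maximal minor with diagonal entries $-1$. Part (2) is the first statement for $M^T$.
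\end{proof}

\begin{prop}\label{prop!trop}
The variety $U$ is log Calabi--Yau with maximal boundary. The map $q\mapsto(q(x_a))_{a\in\bar I}$ is a bijection $N_U(\ZZ)\to\sB$. At the centre of any generic arc, the forms $\dlog x_a$ span $\Omega^1_Y(\log D)$.
\end{prop}

\begin{proof}
Let $\TT=(\CC^\times)^{\bar I}$ and $U^\circ=U\cap\TT$. Let $w^{(j)}\in\ZZ^{\bar I}$ be the vector that agrees with $w$ on $I_j$ and is zero elsewhere.

\emph{Step 1: $U^\circ$ is dense.} In case (G), let the $c_b$ vary, and consider the stratum of the ambient space on which exactly the variables in a nonempty set $S\subset I$ vanish. Let $K$ be the set of $i$ for which $G_i$ vanishes identically there. Each remaining equation is a nontrivial condition on its own coefficients. So the solutions in this stratum have codimension at least $|S|+r-|K|$. The set $S$ meets $I_i$ for each $i\in K$. If $|S|=|K|$, then $S$ consists of one element of each of these blocks, and Lemma~\ref{lem!select}(2) contradicts the vanishing of the $F_i$ for $i\in K$. Hence the codimension exceeds $r$. For general coefficients, $U\setminus U^\circ$ therefore has dimension less than $d$.

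In case (F), stratify by the set $S$ of vanishing variables other than the $x_{a_i}$, and let $K$ be the set of blocks meeting $S$. For $S=\emptyset$ we get a $d$-dimensional torus in $U$. Any other stratum has dimension at most $d-|S|+|K|$, with equality only if the $F_i$ for $i\in K$ vanish identically on it. By Lemma~\ref{lem!select}(2) again, its dimension is less than $d$.

As $U$ is Cohen--Macaulay, it is integral as soon as $U^\circ$ is. In case (F) this is now clear. In case (G) it is the case $p=0$ of Step 3.

\emph{Step 2: tropical points in case (F).} Up to sign, $\Omega$ is the standard form on the torus found in Step 1. So it has at most simple poles on any model, the boundary is maximal, and $N_U(\ZZ)$ is the lattice of toric valuations. For such a valuation $q$ we have $q(F_i)=\min_{b\in J_i}q(x^{m_b})$. This determines $q(x_{a_i})$ and gives the bijection with $\sB$. The statement on the $\dlog x_a$ is clear.

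\emph{Step 3: tropical points in case (G).} The variety $U^\circ$ is cut out by $\Phi_i=1-\sum_{b\in J_i}c_bx^{\alpha_b}$. For general coefficients, every initial system $\{\operatorname{in}_p\Phi_i=0\}$ is empty or smooth of codimension $r$ in $\TT$. Take a smooth complete fan refining the normal fans of the $\Phi_i$. The closure of $U^\circ$ in its toric variety is smooth and transverse to the toric strata \cite{Kh}. In particular the $\dlog x_a$ span its log cotangent bundle.

Along the divisor of a ray with primitive vector $p$, the form $\Omega$ vanishes as a logarithmic form to order
\[ -\sum_i\min\big(0,\ \min_{b\in J_i}\langle\alpha_b,p\rangle\big)\geq0. \]
So $\Omega$ has at most simple poles, and every polar divisor is extracted by subdividing the fan. Thus the integral tropical points over $p\in\sC$ are the components of the initial system at $p$, and there are none over $p\notin\sC$. If $p\in\sC\setminus\sB$ then some initial form is $1$. It remains to show that for $p\in\sB$ the initial system is nonempty and irreducible.

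Its supports are $\{0\}\cup S_i$, where $S_i=\{\alpha_b:b\in J_i,\ \langle\alpha_b,p\rangle=0\}\neq\emptyset$. We use \cite[Theorem 3]{Y}. It says that general Laurent polynomials with given supports containing $0$ generate a proper prime ideal if every nonempty set $K$ of the supports either spans a space of dimension greater than $|K|$, or spans a space of dimension $|K|$ and has mixed volume 1.

By Lemma~\ref{lem!select}(1) the span has dimension at least $|K|$. Suppose that equality holds, and let $\Lambda$ be the lattice of integral points of the span. Every choice of $s_i\in S_i$, for $i\in K$, is a basis of $\Lambda$. For any $s_i$ in the convex hulls of the $S_i$, the matrix $(\langle s_i,w^{(j)}\rangle)_{i,j\in K}$ is strictly diagonally dominant by \eqref{A1}. So the determinant of the $s_i$ never vanishes, and all our bases have the same determinant.

We claim that some $S_i$ is a single point. Otherwise pick $s_i\neq s_i'$ in each $S_i$, and write $s_i'=s_i+\sum_j\epsilon_{ij}s_j$. All principal minors of $1+\epsilon$ equal 1, so all principal minors of $\epsilon$ vanish. But every row of $\epsilon$ is nonzero, so the directed graph of its nonzero entries has a cycle. A shortest cycle gives a nonzero principal minor, which is a contradiction.

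So some $S_i=\{s\}$, with $s$ primitive. The mixed volume equals that of the images of the other supports in $\Lambda/\ZZ s$. Again every choice from these images is a basis, always with the same determinant. By induction the mixed volume is 1, and the bijection follows.

For any real $p$, the condition $\min_{b\in J_i}\langle\alpha_b,p+\sum_j\lambda_jw^{(j)}\rangle=0$ for all $i$ reads
\[ \lambda_i=|w|_i^{-1}\min_{b\in J_i}\Big(\langle\alpha_b,p\rangle+\sum_j\lambda_j\langle m_b,w^{(j)}\rangle\Big). \]
By \eqref{A1} the right-hand side is a contraction in the sup norm, so a solution $\lambda$ exists. Hence the real locus of $\sB$ contains a $d$-dimensional cone of the fan. The corresponding orbit meets the closure of $U^\circ$, so the boundary is maximal.

\emph{Step 4: $U$ is log Calabi--Yau.} A pole of $\Omega$ on a resolution of $U$ would give a nonzero $q\in\sB$ with $q\succeq0$, contradicting \eqref{eq!finite}. So $\Omega$ is regular on a resolution, and hence lies in the dualising sheaf of the normalisation. As it generates $\omega_U$, the conductor is trivial and $U$ is normal.

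It remains to show that $g\Omega^m$ has a pole of order greater than $m$ for every nonconstant $g\in\CC[U]$. Expand $g$ in standard monomials. Scale $w$ and give small weights to the variables in $I_0$. In this way we find $w\in\ZZ^{\bar I}$ such that all $\langle\alpha_b,w\rangle<0$ and the top weight $\delta$ of $g$ is positive. The substitution $x_a=s^{-w_a}\tilde x_a$ identifies $U\times\CC^\times_s$ with the complement of $\{s=0\}$ in
\[ \Big\{\prod_{a\in I_i}\tilde x_a=\sum_{b\in J_i}c_bs^{-\langle\alpha_b,w\rangle}\tilde x^{m_b},\ \ i=1,\dots,r\Big\}. \]
The divisor $\{s=0\}$ is reduced, and $\Omega\wedge\dlog s$ has a simple pole along each of its components. The function $s^\delta g$ restricts to a nonzero combination of standard monomials on it. So $g(\Omega\wedge\dlog s)^m$ has a pole of order $m+\delta$ along some component. It follows that $g\Omega^m$ is not logarithmic.
\end{proof}

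From now on we identify $N_U(\ZZ)$ with $\sB$.

\subsection{The algebra $A$}

Consider the following subvariety of the dual torus, and a subalgebra of its coordinate ring:
\[ L=\Big\{y\in(\CC^\times)^{\bar I}:\sum_{a\in I_i}y_a=1\text{ for all }i\Big\},\qquad A=\operatorname{span}\{y^p:p\in\sC\}\subset\CC[L]. \]
For $p\preceq0$ put
\[ \mult(p)=\frac{\prod_{i=1}^r(-|p|_i)!}{\prod_{a\in I}(-p_a)!}, \]
and put $\mult(p)=0$ for all other $p$.

\begin{prop}\label{prop!A}\leavevmode
\begin{enumerate}
\item The $y^p$ with $p\in\sB$ form a basis of $A$.
\item There is a linear map $\Tr\colon A\to\CC$ with $\Tr(y^p)=\mult(p)$ for all $p\in\sC$.
\item The form $\Tr(gh)$ is nondegenerate.
\item If $U=\sU_M$ then $\Spec A\cong\sU_{M^T}$. If $I_0=\emptyset$ then $\Spec A\cong\sU_{M^T}/\!\!/(\CC^\times)^J$.
\end{enumerate}
\end{prop}

\begin{proof}
If $p\in\sC\setminus\sB$ then, for some $i$, we have $\langle\alpha_b,p\rangle\geq1$ for all $b\in J_i$. Then $p+e_a\in\sC$ for all $a\in I_i$, and
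\begin{equation}\label{eq!pascal}
y^p=\sum_{a\in I_i}y^{p+e_a}.
\end{equation}
This lowers $\ell$, so the $y^p$ with $p\in\sB$ span $A$.

Now consider $\sU_{M^T}\times(\CC^\times)^{I_0}$, with coordinates $u_b$ for $b\in J$ and $z_a$ for $a\in\bar I$. It is integral, by Proposition~\ref{prop!trop} applied to $M^T$. The functions $y_a=z_a\prod_bu_b^{\alpha_{ba}}$ and $u_b$ identify its intersection with the big torus with $L\times(\CC^\times)^J$. This embeds $A$ in its coordinate ring, with
\begin{equation}\label{eq!cox}
y^p=z^p\prod_bu_b^{\langle\alpha_b,p\rangle}.
\end{equation}
For $p\in\sB$ these are distinct standard monomials, which proves (1).

Define $\Tr$ on this basis by $\mult$. For (2) it is enough to check that $\mult$ satisfies \eqref{eq!pascal}. Both sides vanish unless $p\preceq0$. If $p\preceq0$ and $|p|_i<0$, the identity is Pascal's rule. The case $p\preceq0$, $|p|_i=0$ does not arise, since then $\langle\alpha_b,p\rangle=\langle m_b,p\rangle\leq0$ for $b\in J_i$.

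For (3), write a nonzero $g\in A$ as $\sum_{\rho\in\ZZ^{I_0}}y^\rho g_\rho$, where each $g_\rho$ is a Laurent polynomial in $(y_a)_{a\in I}$. Choose $\rho$ such that $g_\rho\neq0$ on $L$. The weights $w$ satisfying \eqref{A1} are the integral points of an open cone. So we can choose $w$ such that $g_\rho$ does not vanish at the point $y^w_a=w_a/|w|_i$, $a\in I_i$. For large $N$ the vector $p_N=(-Nw,-\rho)$ lies in $\sC$. Directly from the formula for $\mult$,
\[ \frac{\Tr(g\,y^{p_N})}{\mult(-Nw,0)}\longrightarrow g_\rho(y^w)\neq0\qquad\text{as }N\to\infty. \]

For (4), suppose first that $I_0=\emptyset$. The monomials \eqref{eq!cox} with $p\in\sC$ are exactly the invariant ones, so $A$ is the ring of invariants.

Suppose instead that $U=\sU_M$, so $I_0=J$. Then $p\mapsto\big((p_a)_{a\in I},(\langle\alpha_b,p\rangle)_{b\in J}\big)$ is an automorphism of $\ZZ^{\bar I}$ taking $\sC$ to $\ZZ^I\times\ZZ_{\geq0}^J$. Rename the monomials of the new basis $z_a$ and $u_b$. Then $y_a=z_a\prod_bu_b^{\alpha_{ba}}$ for $a\in I$, so $L$ is the intersection of $\sU_{M^T}$ with the big torus. The algebra $A$ is generated by the $z_a^{\pm1}$ and $u_b$, and so it is $\CC[\sU_{M^T}]$.
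\end{proof}

\section{Counting rational curves}\label{sect!count}

\subsection{Curves with bounded poles}

For $p_1,\dots,p_n\in\sC$, let $Q(p_1,\dots,p_n)$ be the scheme of maps $f\colon\PP^1\setminus\{t_1,\dots,t_n\}\to U$ with $f(\infty)=o$ such that, for each $j$, the function $f^*x_a/(t-t_j)^{p_{j,a}}$ is regular at $t_j$ if $a\in I$, and is a unit at $t_j$ if $a\in I_0$.

\begin{prop}\label{prop!bezout}
The scheme $Q(p_1,\dots,p_n)$ is finite of length $\Tr(y^{p_1}\cdots y^{p_n})$.
\end{prop}

\begin{proof}
Let $P=\sum_jp_j$. All coordinates of $o$ are nonzero, so $Q$ is empty unless $P\preceq0$. In that case write
\[ f^*x_a=X_a(t)\prod_j(t-t_j)^{p_{j,a}}. \]
Here $X_a$ is a polynomial of degree $-P_a$ with leading coefficient $x_a(o)$. The equations of $Q$ are
\[ \prod_{a\in I_i}X_a=\sum_{b\in J_i}c_b\,X^{m_b}\prod_j(t-t_j)^{\langle\alpha_b,p_j\rangle}. \]
Every term is a polynomial of degree $-|P|_i$, and the leading coefficients agree because $o\in U$.

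Give the coefficient of $t^{-P_a-l}$ in $X_a$ weight $l$. The unknowns then have weights $1,\dots,-P_a$ for each $a\in I$. There are equally many equations, of weighted degrees at most $1,\dots,-|P|_i$ for each $i$. Their parts of these degrees are obtained by setting all $t_j=0$. A common zero of these parts is a map $\PP^1\setminus\{0\}\to U$ sending $\infty$ to $o$. By Lemma~\ref{lem!free}(3) this map is constant, so the only common zero is the origin. The weighted B\'ezout theorem now shows that $Q$ is finite of length $\mult(P)$.
\end{proof}

By Lemma~\ref{lem!free}(2), a point $f$ of $Q(p_1,\dots,p_n)$ is generic at $t_j$ of some type $q_j\succeq p_j$. We now show that the multiplicity of $f$ is a product of local factors.

\subsection{Local multiplicities}

For small $\varepsilon>0$, let $\sW$ be the Banach algebra of series $\sum_{m\in\ZZ}a_mt^m$ with $\sum|a_m|\varepsilon^m<\infty$. Write $\sW=\sW_-\oplus\sW_+$, where $\sW_+$ contains the powers $m\geq0$.

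\paragraph{Fredholm maps.} Let $\Psi$ be a germ of a holomorphic map of Banach spaces whose derivative is Fredholm of index 0. By the implicit function theorem, its zero scheme is that of a germ $(\CC^m,0)\to(\CC^m,0)$. An isolated zero therefore has a length. The same reduction works in a holomorphic one-parameter family $\Psi_s$. If the zero set of the family is locally a single section over the $s$-line, then the zero scheme is a one-dimensional complete intersection, and so it is finite and flat over that line. In that case the length is constant in $s$. We refer to this as \emph{conservation of number}.

\paragraph{Local data.} A \emph{local datum} $(\gamma,p,\xi)$ is of one of two kinds.
\begin{enumerate}
\item[(a)] The arc $\gamma$ is convergent and generic of type $q$, and $p\in\sC$ satisfies $p\preceq q$. The tuple $\xi$ consists of $d$ of the $x_a$ whose logarithmic differentials are a basis of $\Omega^1_Y(\log D)$ at the centre. It exists by Proposition~\ref{prop!trop}, and we fix it once for each $q$.
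\item[(b)] The arc $\gamma$ is as in Lemma~\ref{lem!moser}(b), and $p=0$. The tuple $\xi$ consists of $d$ functions in $\kk(U)$ that are units and local coordinates at the centre of $\gamma$ on $Y$. We extend them to rational functions on the ambient space.
\end{enumerate}
Take $\varepsilon$ so small that $\gamma$ maps $\{0<|t|\leq\varepsilon\}$ into the locus where $U$ is smooth and $\xi$ is an \'etale map to $(\CC^\times)^d$. For $x\in\sW^{\bar I}$ near $\gamma$, put
\[ v(x)=\log\big(\xi(x)/\xi(\gamma)\big)=v_-+v_+\in\sW_-^d\oplus\sW_+^d. \]
Then $v$ is a chart near $\gamma$ on the Banach manifold of loops $\{x\in\sW^{\bar I}:G(x)=0\}$. As $p\in\sC$, we have a holomorphic map near $\gamma$
\[ \Psi=(G,v_+)\colon\prod_{a\in\bar I}t^{p_a}\sW_+\longrightarrow\prod_{i=1}^rt^{|p|_i}\sW_+\times\sW_+^d. \]

After dividing out the powers of $t$, the derivative of $\Psi$ at $\gamma$ is a Toeplitz operator. Its symbol is the Jacobian matrix of $(G,\log\xi)$, with rows and columns rescaled by those powers. The determinant of the symbol is
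\[ \pm\gamma^*\Big(\frac{\dlog\xi_1\wedge\dots\wedge\dlog\xi_d}{\Omega}\Big)\prod_{a\in I_0}\frac{t^{p_a}}{\gamma^*x_a}. \]
This is a unit on the disc, because $\Omega$ generates $K_Y+D$ at the centre. By the Gohberg--Krein index theorem \cite{GK}, the derivative is Fredholm of index 0. Note also that the derivative of $v_-$ has finite rank on the domain of $\Psi$, since the poles that occur there have bounded order.

Consider a holomorphic curve $x(\tau)$ in the domain of $\Psi$, with $x(0)=\gamma$ and $G(x(\tau))=0$. Its Taylor series is a map $\psi$ as in Lemma~\ref{lem!moser}. That lemma gives
\begin{equation}\label{eq!vminus}
v_-(x(\tau))=0.
\end{equation}
If $v_+$ also vanishes on the curve, then $v=0$ and the curve is constant. So $\gamma$ is an isolated zero of $\Psi$. We call its length $\mu(p,\gamma)$.

This number has a purely algebraic description. Let $(S,\mathfrak m)$ be a local Artin $\CC$-algebra. The $S$-points of the zero scheme are the deformations $x\in\prod_at^{p_a}S[\![t]\!]$ of $\gamma$ with $G(x)=0$ and $v(x)\in t^{-1}\mathfrak m[t^{-1}]^d$. Indeed, such a formal solution is determined by the Laurent polynomial $v(x)$ through the \'etale map $\xi$, and so it converges. Thus $\mu(p,\gamma)$ does not depend on $\varepsilon$ or $\kk$.

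\begin{lem}\label{lem!local}\leavevmode
\begin{enumerate}
\item Let $(\gamma_j,p_j,\xi_j)$ be finitely many local data, and let $\phi\colon(\bigoplus_j\sW_-^d,0)\to(\bigoplus_j\sW_+^d,0)$ be a holomorphic germ. The scheme of tuples $(x_j)$ in the domains of the $\Psi_j$ satisfying $G(x_j)=0$ and $v_+=\phi(v_-)$ has length $\prod_j\mu(p_j,\gamma_j)$ at $(\gamma_j)$.
\item For generic arcs $\gamma$ of type $q$ given by algebraic power series, $\mu(p,\gamma)$ depends only on $p$ and $q$. We denote it by $\mu(p,q)$.
\item We have $\mu(q,q)=1$. Moreover, $H(q_1,\dots,q_n)$ is the open and closed subscheme of $Q(q_1,\dots,q_n)$ consisting of the maps of types $q_1,\dots,q_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the equations $G=0$, $v_+=s\phi(v_-)$ for $s\in\CC$. Their derivative differs from that for $s=0$ by an operator of finite rank, so it is Fredholm of index 0. On any curve of solutions through $((\gamma_j),s_0)$ we have $v_-=0$ by \eqref{eq!vminus}, and then $v_+=0$. So locally the only solution is $(\gamma_j)$. By conservation of number we may take $s=0$, where the scheme is a product.

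(2) Let $\gamma$ and $\gamma'$ be two such arcs. Their centres are $\kk$-generic points of the same variety, so they are conjugate under an automorphism of $\CC$ over $\kk$. Such an automorphism preserves algebraic power series, and it preserves $\mu$ by the algebraic description. We may therefore assume that the centres are equal.

Take local coordinates $\zeta_1,\dots,\zeta_d$ at the centre. If $q\neq0$, let $\zeta_1$ be an equation for the boundary, and interpolate it by
\[ \zeta_1(\gamma_s)=\zeta_1(\gamma)\exp\big(s\log(\zeta_1(\gamma')/\zeta_1(\gamma))\big). \]
Interpolate all other coordinates linearly. This joins $\gamma$ to $\gamma'$ by a holomorphic family $\gamma_s$ of generic arcs of type $q$, for $s$ near $[0,1]$. Define $v$ and $\Psi_s$ relative to $\gamma_s$. The ratios $\xi(\gamma_s)/\xi(\gamma_{s_0})$ are units on the disc. So \eqref{eq!vminus} again gives $v_-=0$ on any curve of zeros of the family, and the zero set is locally the section $\gamma_s$. Now apply conservation of number.

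(3) Let $x$ be a deformation of $\gamma$ over $(S,\mathfrak m)$. If $x\in\prod_at^{q_a}S[\![t]\!]$, then each $x_a/t^{q_a}$ is a unit. Since $\xi$ consists of some of the $x_a$, we get $v_-=0$. If also $v_+=0$ then $x=\gamma$, so $\mu(q,q)=1$.

The $\dlog\xi_l$ are a basis of logarithmic forms at the centre. Hence $v$ maps the deformations of $\gamma$ with contact order $q$ bijectively onto $\mathfrak m[\![t]\!]^d$. A deformation is determined by $v$, so $v_-=0$ implies that $x$ has contact order $q$. Conversely, contact order $q$ implies that each $x_a/t^{q_a}$ is a unit. This proves the second claim.
\end{proof}

\begin{prop}\label{prop!factor}
Let $f\in Q(p_1,\dots,p_n)$ have types $q_1,\dots,q_n$. Then
\[ \length_fQ(p_1,\dots,p_n)=\prod_{j=1}^n\mu(p_j,q_j)\cdot\length_fH(q_1,\dots,q_n). \]
\end{prop}

\begin{proof}
Let $t_{n+1},\dots,t_{n'}$ be the points at which $f$ meets the singular locus of $U$. The germs $\gamma_j$ of $f$ at $t_j$ give local data, of kind (a) for $j\leq n$ and of kind (b) for $j>n$. Let $\Sigma$ be the complement in $\PP^1$ of the open discs of radius $\varepsilon$ about $t_1,\dots,t_{n'}$.

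Let $\mathcal M$ be the space of maps $\Sigma\to U$ near $f$ that are holomorphic in the interior, have boundary values in $\sW$, and send $\infty$ to $o$. Along $f(\Sigma)$ the Jacobian matrix of $G$ has full rank, so it has a holomorphic right inverse. Hence $\mathcal M$ is a Banach manifold. Its tangent space at $f$ consists of the sections of $f^*T_U$ over $\Sigma$ that vanish at $\infty$.

In the charts $v$, the subspace $\bigoplus_j\sW_+^d$ of the tangent space to the boundary loops consists of the sections of $\tilde f^*T_Y(-\log D)$ over the discs. This bundle is trivial by Lemma~\ref{lem!free}(1). Partial fractions therefore show that $T_f\mathcal M$ is a complement to $\bigoplus_j\sW_+^d$ in $\bigoplus_j\sW^d$. By the inverse function theorem, taking boundary values identifies $\mathcal M$ with the graph $v_+=\phi(v_-)$ of a holomorphic germ $\phi$.

A deformation of $f$ in $Q(p_1,\dots,p_n)$ over an Artin ring is the same thing as a collection of solutions on the discs, with the given bounds, whose boundary values lie in $\mathcal M$. This is because meromorphic functions on $\PP^1$ are rational. By Lemma~\ref{lem!local}(1) and (2),
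\[ \length_fQ(p_1,\dots,p_n)=\prod_{j\leq n}\mu(p_j,q_j)\cdot\prod_{j>n}\mu(0,\gamma_j). \]
Apply the same formula with $q_j$ in place of $p_j$. By Lemma~\ref{lem!local}(3), it shows that the last product is $\length_fH(q_1,\dots,q_n)$.
\end{proof}

\subsection{The theta functions}

\begin{thm}\label{thm!general}
The algebra $A$ is the mirror algebra of $U$.
\end{thm}

\begin{proof}
Put $\mu(p,q)=0$ unless $q\succeq p$. By \eqref{eq!finite} and Lemma~\ref{lem!local}(3), the matrix $(\mu(p,q))_{p,q\in\sB}$ is unitriangular, with finitely many $q$ above each $p$. So the equations
\[ y^p=\sum_{q\in\sB}\mu(p,q)\,\vartheta_q\qquad(p\in\sB) \]
define a basis $\{\vartheta_q\}$ of $A$, and $\vartheta_0=1$. Propositions~\ref{prop!bezout} and~\ref{prop!factor} give
\[ \Tr(y^{p_1}\cdots y^{p_n})=\sum_{q_1,\dots,q_n}\prod_j\mu(p_j,q_j)\cdot N(q_1,\dots,q_n). \]
Inverting $\mu$ in each argument gives $\Tr(\vartheta_{q_1}\cdots\vartheta_{q_n})=N(q_1,\dots,q_n)$. In particular $N$ does not depend on the choices made. By Lemma~\ref{lem!free}(3) we have $N(0)=1$ and $N(q)=0$ for $q\neq0$, so $\Tr$ is the coefficient of $\vartheta_0$. It is nondegenerate by Proposition~\ref{prop!A}(3).
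\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm!main}]
Combine Proposition~\ref{prop!trop}, Theorem~\ref{thm!general} and Proposition~\ref{prop!A}(4). For (1), apply them to both $M$ and $M^T$.
\end{proof}

\section{Applications to mirror symmetry}\label{sect!examples}

\subsection{Self-mirror varieties}

\begin{proof}[Proof of Theorem~\ref{thm!graph}]
The blocks of variables are $\{x_i,x_i'\}$. The $x_i'$ occur in no $F_j$, so (F) holds, and giving them large weights proves \eqref{A1}. The constant terms give \eqref{A2}.

A point of $\sB$ is determined by the orders $p_1,\dots,p_d\in\ZZ$ of $x_1,\dots,x_d$. Write $[s]_+=\max(s,0)$. The order of $x_i'$ is then $-p_i-h_i$, where $h_i=\sum_jg_{ij}[-p_j]_+$.

On $L$ we have $y_i+y_i'=1$. Put $\eta_i=y_i/y_i'$, so that $y_i'=(1+\eta_i)^{-1}$, and put
\[ \eta_j'=\eta_j^{-1}\prod_i(1+\eta_i)^{g_{ij}}. \]
The basis of Proposition~\ref{prop!A}(1) becomes
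\[ y^p=\prod_i\eta_i^{p_i}(1+\eta_i)^{h_i}=\prod_j\eta_j^{[p_j]_+}(\eta_j')^{[-p_j]_+}. \]
The $\eta_j,\eta_j'$ satisfy the equations of $V_{\Gamma^T}$, and these products are exactly its standard monomials. Hence $A\cong\CC[V_{\Gamma^T}]$, and Theorem~\ref{thm!general} applies.
\end{proof}

\begin{eg}[The Lyness 3-fold]
The equations of $U_{\lambda,\mu}\subset\Aa^8$ in \cite[\S4.1.3]{D} imply, with $q=x_3x_7-1$, that
\[ x_1x_5=1+\lambda q,\qquad qx_2=1+x_1+x_3+\mu x_1x_3,\qquad x_3x_7=1+q. \]
They also give
\[ x_4=x_2x_5-\lambda\mu x_3-\lambda,\qquad x_8=x_2x_7-\mu x_1-1,\qquad x_6=x_4x_7-x_5-\mu. \]
So the 3-fold $U_{\lambda,\mu}$ is a closed subscheme of the variety $U_F$ defined by the first three equations, where $\Gamma$ is the path on three vertices. As $U_F$ is integral of dimension 3, the two are equal. Thus \emph{the mirror of every $U_{\lambda,\mu}$ is $U_{1,1}$}. The variety of the Lyness recurrence is therefore the one member that the curve counts single out, and it is exactly its own mirror.
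\end{eg}

\begin{eg}[Smooth examples]
For $d\geq2$, let $\Gamma$ be an oriented $d$-cycle, so that
\[ V_\Gamma=\{x_ix_i'=1+x_{i+1}:i\in\ZZ/d\ZZ\}. \]
Reversing the cycle gives $V_\Gamma\cong V_{\Gamma^T}$, so $V_\Gamma$ is its own mirror. It is also smooth. A linear relation among the differentials of its equations, with coefficients $\lambda_i$, satisfies $\lambda_ix_i=0$ and $\lambda_i=\lambda_{i+1}x'_{i+1}$. If $\lambda_i\neq0$ then $x_i=0$, so $x_{i+1}=-1$ and $\lambda_{i+1}=0$, which forces $\lambda_i=0$. The case $d=2$ is the affine del Pezzo surface of degree 5.
\end{eg}

\subsection{Hypersurfaces}

\begin{eg}
Let $U=\{x_1\cdots x_n=F\}$, where $F$ is a general polynomial of degree $n-1\geq2$. This is case (G), with all $w_a=1$. The set $\sB$ consists of the nonnegative integral combinations of any $n-1$ of the vectors $e_a-(1,\dots,1)$. Put $X_a=y_a/(y_1\cdots y_n)$. By Theorem~\ref{thm!general} the mirror of $U$ is
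\[ X_1\cdots X_n=(X_1+\dots+X_n)^{n-1}. \]
For $n=3$ we have $\Tr X_a=2$, so the corresponding theta functions are $\vartheta_a=X_a-2$. The equation becomes
\[ \vartheta_1\vartheta_2\vartheta_3=\sum_a\vartheta_a^2+8\sum_a\vartheta_a+28. \]
This agrees with the mirror of the cubic surface in \cite{GHKS}, with curve classes set to 1.
\end{eg}

\subsection{The Lyness map in dimension $d\geq4$}

We end by showing that $\sigma_d$ itself cannot be used beyond dimension 3.

\begin{prop}\label{prop!lyness}
Let $X$ be a normal projective variety with function field $\CC(x_1,\dots,x_d)$. Suppose that $\dlog x_1\wedge\dots\wedge\dlog x_d$ has divisor $-D$ on $X$, where $D$ is the support of an effective ample Cartier divisor. If $\sigma_d$ is an automorphism of $X\setminus D$ then $d\leq3$.
\end{prop}

\begin{proof}
The map $\sigma_d$ preserves the volume form up to sign. It acts on the integral tropical points $\ZZ^d$ as the shift of the recurrence
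\begin{equation}\label{eq!troplyness}
p_{i+d}=\min(0,p_{i+1},\dots,p_{i+d-1})-p_i.
\end{equation}
It also preserves the Laurent polynomial
\[ W=(1+x_1+\dots+x_d)\prod_{i=1}^d\frac{1+x_i}{x_i}, \]
whose Newton polytope contains $0$ in its interior. Only finitely many $p\in\ZZ^d$ take a given value on $W$. So every orbit in $\ZZ^d$ is finite, and some power of $\sigma_d$ fixes the valuation of each component of $D$.

This power preserves the sections of all multiples of the ample divisor. So it lies in the linear algebraic group of automorphisms of the polarised pair $(X,D)$, and a further power lies in the identity component. That component preserves every boundary stratum of an equivariant log resolution, and hence fixes every integral tropical point.

Thus the shift \eqref{eq!troplyness} has finite order on $\ZZ^d$. By homogeneity and continuity it has finite order on $\RR^d$. Cs\"ornyei \& Laczkovich \cite{CL} proved that this recurrence (written with $\max$, after changing signs) is not globally periodic for any $d\geq4$.
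\end{proof}

\end{document}
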